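# A near-optimal kernel for Maximum Edge-Colorable Subgraph, independent of the number of colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grüttemeier, Komusiewicz and Morawietz gave a kernel with O(ξc) vertices and O(ξc²) edges for Maximum Edge-Colorable Subgraph. Here c is the number of colors and ξ is the edge-deletion distance to maximum degree c−1. We remove the dependence on c. There is a kernel with O(h² log² h) edges, where h ≤ 2ξ is the number of vertices of degree at least c. The exponent 2 is optimal unless NP ⊆ coNP/poly. In particular, Edge Coloring is fixed-parameter tractable in the number of maximum-degree vertices, which answers a question of Galby, Lima, Paulusma and Ries. The main tool is a new adjacency lemma for critical edges.

## 1. Introduction

A graph is *colorable* if it has a proper edge coloring with c colors. An instance (G,c,k) of Maximum Edge-Colorable Subgraph (ECS) asks whether the simple graph G becomes colorable after deleting at most k edges. Edge Coloring is the case k = 0.

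Let ξ be the least number of edge deletions that reduce the maximum degree to at most c−1. Let S be the set of vertices of degree at least c, and put h = |S|. Since ∑_{v∈S}(d(v)−c+1) ≤ 2ξ,

> h ≤ 2ξ, and at most 2ξc edges meet S. (1)

Stars show that h can be arbitrarily smaller than ξ.

### Previous results

Grüttemeier, Komusiewicz and Morawietz [11, Theorem 1.1] gave a linear-time kernel with at most 4ξc vertices and O(ξc²) edges. To my knowledge this is the best known kernel for ξ.

For k = 0, the underlying reduction is due to Machado and de Figueiredo [13]. Galby, Lima, Paulusma and Ries [10] used it to show that Edge Coloring is fixed-parameter tractable in the number of maximum-degree vertices for each fixed c. They left open the case where c is part of the input. Agrawal et al. [1] gave ECS kernels with O(κc) vertices for other parameters κ, such as the vertex cover number. All these kernel bounds grow with c.

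A vertex set X is *overfull* if |X| is odd and X spans more than c(|X|−1)/2 edges. A graph with an overfull set is not colorable. For n-vertex graphs of maximum degree c, the converse is known in these cases, among others:

- c ≥ ⌊n/2⌋ + 7h/2 − 3 (Chetwynd and Hilton [8]);
- c ≥ 4 and G[S] has maximum degree at most 2 (Cao, Chen, Jing and Shan [4]);
- n is large and c ≥ 2⌊(n−1)/8⌋ (Chen, Folz and Shan [7], proving the Overfull Conjecture for large graphs).

These results do not cover the kernel of [11], which can have about hc vertices and an arbitrary graph G[S].

### New results

In size bounds, log x means log₂(x+2).

**Theorem 1.** ECS has polynomial-time kernels with

(a) O(h · min{c,h}) vertices;

(b) O(min{ξc log² c, h² log² h}) vertices and edges.

Thus ECS has a polynomial kernel for h alone, and hence for ξ alone. In particular it is fixed-parameter tractable in h, which settles the question of [10]. Part (b) also lowers the edge bound O(ξc²) to O(ξc log² c). Unlike the algorithm of [11], ours is not linear-time, and its output need not be a subgraph of G.

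**Theorem 2.** Let ε > 0. Unless NP ⊆ coNP/poly, ECS has no polynomial-time compression to O(ξ^{2−ε}) bits.

Both proofs use the following criterion, which does not restrict the number of vertices.

**Theorem 3.** Let r ≥ 1 be an integer and c ≥ 2000r. Let G be a simple graph of maximum degree at most c in which every vertex has at most r neighbors of degree c. Then G is colorable if and only if it has no overfull set.

The constants are not optimized. We write E(X) for the set of edges inside X, e(X) for their number, and ∂X for the set of edges leaving X.

## 2. Fans

In Sections 2 and 3, H is a loopless multigraph of maximum degree at most c. A vertex is *major* if it has degree c, and *minor* otherwise. Let s(v) be the number of major neighbors of v.

Fix a *critical* edge xy, meaning that H−xy is colorable and H is not. We assume that no parallel edges meet x or y.

For a coloring ψ of H−xy, let ψ̄(v) be the set of colors missing at v. A vertex set is *elementary* if its missing sets are pairwise disjoint. An *(α,β)-chain* is a component of the spanning subgraph formed by the edges colored α or β. A vertex missing α or β is an end of its chain, which may be a single vertex. *Swapping* a chain exchanges the two colors on it.

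A *fan at x* is a sequence y = w₀, w₁, …, w_m of distinct neighbors of x such that, for i ≥ 1, the color ψ(xw_i) is missing at an earlier vertex of the sequence.

**Lemma 4** (Vizing; see [14, Theorem 2.1]). For a fan at x:

(a) {x, w₀, …, w_m} is elementary.

(b) If α ∈ ψ̄(x) and γ ∈ ψ̄(w_i), then x and w_i are the ends of an (α,γ)-chain.

(c) Each H−xw_i is colorable.

(d) If the fan is maximal, it contains at least c−d(y)+1 major vertices. In particular, s(x) ≥ c−d(y)+1.

Part (c) follows by shifting colors along the fan. Part (d) follows from (a), because a maximal fan satisfies ∑_i |ψ̄(w_i)| ≤ m.

Put B = ψ̄(x) ∪ ψ̄(y). If x or y is minor, then |B| ≥ 3.

**Lemma 5.** Any permutation of B can be applied simultaneously to the missing sets of all vertices other than x and y, by a recoloring that changes no edge at x or y.

*Proof.* Let α ∈ ψ̄(x) and β ∈ ψ̄(y). Swap every (α,β)-chain except the one joining x and y. This realizes the transposition (α β). Such transpositions generate all permutations of B. ∎

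The next lemma is essentially a special case of the double-fan theorem of Cao, Chen and Qi [6]. We include a proof.

**Lemma 6.** Suppose |B| ≥ 3. Let z ≠ x be a neighbor of y such that γ = ψ(yz) is missing at x or at a vertex of a fan at x. Then z misses no color of B.

*Proof.* If x misses γ, then (x,z) is a fan at y, and Lemma 4(a) applies. Otherwise take a shortest fan at x whose last vertex w_m misses γ. Then m ≥ 1, no fan edge has color γ, and only xw₁ has a color in B.

Suppose z misses a color of B. Then z is not in the fan. By Lemma 5, we can make z miss any prescribed color of B without affecting the fan.

If y misses two colors, make z miss some β ∈ ψ̄(y) with β ≠ ψ(xw₁). Recolor yz with β. Now y and w_m both miss γ, contradicting Lemma 4(a).

Otherwise x misses two colors α and α′. Make z miss α. Swap the (α,γ)-chain joining x and w_m, which does not contain z. The fan survives. Now x misses γ and α′, while w_m and z miss α. By Lemma 4(b), the (α,α′)-chain of z does not contain x. Swap it. Then (x,z) is a fan at y whose two vertices both miss α′, a contradiction. ∎

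## 3. The neighborhood of a critical edge is almost elementary

**Lemma 7.** Suppose x or y is minor. For every coloring φ of H−xy, the set N(x) ∪ N(y) becomes elementary after removing at most 3(s(x)+s(y)) vertices. In particular, it contains at most c + 3(s(x)+s(y)) minor vertices.

The proof follows sequences of missing colors outside a fan, a device also used in [4,5].

*Proof.* Put B = φ̄(x) ∪ φ̄(y), and fix α ∈ φ̄(x) and β ∈ φ̄(y). Below, ψ denotes a coloring with the same missing sets at x and y as φ.

Let Z ⊆ N(y)∖{x}. For distinct vertices w₁, …, w_m of N(x)∖{y}, with m ≥ 0, define the multisets

C_i = B + {ψ(yz) : z ∈ Z} + ψ̄(w₁) + … + ψ̄(w_i).

The sequence is a *Z-fan* if ψ(xw_i) ∈ C_{i−1} for all i. A *clash for Z* is a Z-fan together with a color γ that occurs at least twice in C_m. The clash *avoids* a color a if a ≠ γ and no edge xw_i has color a.

**Claim 1.** Suppose |Z| ≤ 2, and the vertices of Z can be assigned distinct colors of B that they miss. Then there is no clash for Z.

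By Lemma 6, ψ(yz) ∉ B for z ∈ Z. So C₀ has no repeated color.

Every vertex of a Z-fan is the last vertex of a *linear sequence* u₁, …, u_ℓ of fan vertices. This means that ψ(xu_i) ∈ ψ̄(u_{i−1}) for i > 1, and that ψ(xu₁) either lies in ψ̄(y) or equals ψ(yz) for some z ∈ Z. We say accordingly that the sequence *starts at* y or z. We exclude the three remaining kinds of repetition.

*(i) No vertex of a Z-fan misses a color of B.*

Otherwise, take a linear sequence in which u_ℓ is the only such vertex. By Lemma 4(a), it starts at some z ∈ Z. Let δ = ψ(yz). By Lemma 5, assume that z misses β. The vertex u_ℓ still misses some b ∈ B.

Recolor yz with β. Now y and z both miss δ, and (y,u₁,…,u_ℓ) is a fan. Lemma 4(a) gives first u_ℓ ≠ z, and then b = β. So the color of yz is missing in the fan, while z misses a color missing at y. This contradicts Lemma 6.

*(ii) No vertex of a Z-fan misses ψ(yz) for any z ∈ Z.*

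Otherwise, take a linear sequence ending at such a vertex. By Lemma 6, it starts at some z′ ∈ Z. Use Lemma 5 to make z′ miss β and, if z ≠ z′, to make z miss α. By (i), this does not affect the sequence, and the sequence contains no vertex of Z.

Recolor yz′ with β. The sequence, preceded by y, becomes a fan. This contradicts Lemma 4(a) if z = z′, and Lemma 6 otherwise.

*(iii) No two vertices of a Z-fan miss the same color.*

Otherwise, take a shortest Z-fan in which w_j and w_m both miss a color γ, with j < m. By (i) and (ii), γ ∉ C₀. Since |B| ≥ 3, Lemma 5 lets us assume that the colors assigned to Z differ from α.

At least one of w_j and w_m lies outside the (α,γ)-chain of x. Let w_i be the first of them that does, and swap its chain. This preserves the hypothesis of the claim, the colors of all edges at x and of the edges yz with z ∈ Z, and the missing sets of x, y, w₁, …, w_{i−1}. Now w₁, …, w_i is a Z-fan whose last vertex misses α, contradicting (i). Claim 1 follows.

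**Claim 2.** Suppose a clash for Z avoids a color a ∈ B. Swap an (a,η)-chain with no end in {x,y}. Then there is still a clash for Z. It avoids every color outside {a,η} that the old clash avoided.

In each C_i, the swap preserves the total multiplicity of a and η, and the multiplicity of every other color. The color a remains in C₀.

The fan condition can therefore fail only at an edge xw_i whose old color was η. There is at most one such edge, and for it C_{i−1} has at least two entries from {a,η}. If the new C_{i−1} contains a twice, then w₁, …, w_{i−1} gives the required clash. Otherwise it contains both a and η, and the fan condition holds.

So we may assume that the whole sequence remains a Z-fan. If the repeated color was not η, it is still repeated. If it was η, then C_m has at least three entries from {a,η}, so one of these two colors is repeated. Claim 2 follows.

**Loose vertices.** Fix a set A ⊆ B of three colors. Let v ∉ {x,y}, η ∈ φ̄(v) and a ∈ A∖{η}. Say that (v,η) is *tied to a* if the (a,η)-chain of v has an end in {x,y}.

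If η ∈ B, this never happens, by Lemma 4(b). If η ∉ B, exactly one (a,η)-chain has an end in {x,y}, so at most one v has (v,η) tied to a.

Call v *loose* if, for some η ∈ φ̄(v), the pair (v,η) is tied to at most one color of A. Any two 2-subsets of A intersect. Hence x, y and the vertices that are not loose form an elementary set. By symmetry, it remains to show that y has at most 3s(x) loose neighbors.

For each minor v ∉ {x,y}, choose a color τ(v) ∈ φ̄(v). If v is loose, choose a color that witnesses this.

Let z be a loose neighbor of y. Define its *walk* as follows. Put γ₀ = φ(yz). Let w_i be the neighbor of x with φ(xw_i) = γ_{i−1}, and put γ_i = τ(w_i). Stop when w_i is major, or when γ_i ∈ B ∪ {γ₀,…,γ_{i−1}} (possibly with i = 0).

Suppose the walk stops for the second reason. It then gives a clash for {z} that avoids B∖{γ_i}. If τ(z) ∈ B, this contradicts Claim 1. Otherwise choose a ∈ A∖{γ_i} to which (z,τ(z)) is not tied, and swap the (a,τ(z))-chain of z. Now z misses a, and Claims 1 and 2 contradict each other.

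Thus every walk ends at a major neighbor of x and uses no color of B.

If the walks of z ≠ z′ end at the same vertex, their union is a clash for {z,z′} that avoids B. Indeed, the first color of the second walk that also occurs in the first walk is contributed twice to the multiset.

Suppose that four loose neighbors z₁, …, z₄ have walks with the same end. We make two of them miss distinct colors of B while retaining their clash by Claim 2. This contradicts Claim 1.

*Case 1: two chosen colors differ, say η₁ = τ(z₁) ≠ η₂ = τ(z₂).* For i = 1,2, put a_i = η_i if η_i ∈ B. Otherwise choose a_i ∈ A to which (z_i,η_i) is not tied. There are at least two choices in the latter case, so we can ensure a₁ ≠ a₂. Whenever a_i ≠ η_i, swap the (a_i,η_i)-chain of z_i. The sets {a₁,η₁} and {a₂,η₂} are disjoint, so the swaps do not interfere, and Claim 2 applies to each.

*Case 2: all four chosen colors equal η.* Choose a ∈ A∖{η} to which (z₁,η) is not tied, and swap the (a,η)-chain of z₁. At least two of the other three vertices still miss η. If η ∈ B, we are done. Otherwise choose a′ ∈ A∖{a}. For one of these two vertices, the current (a′,η)-chain has no end in {x,y}. Swap that chain.

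So at most three walks end at each major neighbor of x, as required. ∎

## 4. Near-cliques impose only a parity condition

Let t ≥ 1 be an integer. A *t-cluster* is a nonempty vertex set K such that

- |K| ≤ c+t;
- every vertex of K has at least c−t neighbors in K;
- at most t vertices of K have degree at least c.

Consider a partial coloring in which E(K) is uncolored and ∂K is colored. Let m_γ be the number of vertices of K missing γ. The coloring *fits* K if

∑_γ ⌊m_γ/2⌋ ≥ e(K).

Call γ *odd* or *even* according to the parity of m_γ, and put D(K) = ∑_{v∈K}(c−d(v)). Since ∑_γ m_γ = 2e(K)+D(K), the coloring fits K exactly when at most D(K) colors are odd.

**Lemma 8.** Let c ≥ 200t. Let G be a simple graph of maximum degree at most c, with disjoint t-clusters K₁, …, K_p. Then G is colorable if and only if G − ⋃E(K_i) has a coloring that fits every K_i.

This is related to the prescribed-palette theorem of [7], which treats more general dense graphs with unspecified constants. We give a direct proof. The idea of removing matchings until one vertex becomes irrelevant goes back to Chetwynd and Hilton; see [8].

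*Proof.* Necessity holds because color classes are matchings.

For sufficiency, we first treat a single cluster K. We allow the ambient graph to be a multigraph H of maximum degree at most c with no parallel edges meeting K. Take a coloring of H−E(K) that fits K, and put D = D(K).

*Step 1: balance the colors.* Suppose m_γ ≥ m_δ+3. Each (γ,δ)-chain contributes at most 2 to m_γ−m_δ. So some one or two chains together contribute exactly 2. Swapping them preserves all parities and decreases ∑m_γ².

We may therefore assume that the m_γ differ by at most 2. Since |∂K| ≤ t(c+t) < 2tc, every color now appears at no more than 2t+1 ≤ 3t vertices of K.

*Step 2: color some edges at one vertex.* Fix w ∈ K. There are at least c−D even colors, and c−D < 2t because D ≥ |K|−t. Choose a set Q of 8t colors that contains all colors present at w and at least c−D even colors. Then Q contains at most D−c+8t odd colors.

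At least 7t colors of Q are missing at w. Use each of them on an edge from w into K, in such a way that every edge from w to a major vertex is colored. This can be done greedily. Color the at most t edges to major vertices of K first; each has at most 2t forbidden colors among those available. Each remaining color is then excluded from at most 11t of the at least c−t edges from w into K. No parity changes.

Let R be the set of neighbors of w whose edge to w is still uncolored. Then R consists of d(w)−8t ≥ c−9t minor vertices of K. Give each v ∈ K∖{w} the capacity

σ(v) = c − d(v) − [v ∈ R] ≥ 0,

where [v ∈ R] is 1 if v ∈ R and 0 otherwise. The total capacity is D−c+8t. At least 6t vertices have positive capacity, namely the minor neighbors of w along the newly colored edges.

Assign to each odd γ ∈ Q a vertex u_γ ∈ K∖{w} missing γ, using each v at most σ(v) times. Hall's condition holds, for two reasons:

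- A vertex of K∖{w} sees at most t+1 colors. So a set of more than t+1 colors can use the entire capacity.
- A single color is missing at no fewer than 6t−(3t+1) ≥ t+1 vertices of positive capacity.

*Step 3: complete the colors of Q.* Process the colors γ ∈ Q in turn. Consider the vertices of K missing γ, excluding u_γ if γ is odd. This set has even size and omits at most 3t+3 ≤ 6t vertices of K. The uncolored edges inside it have minimum degree at least c−15t ≥ |K|/2. By Dirac's theorem they contain a perfect matching. Color it γ.

Delete all edges with colors in Q, obtaining H′, and put c′ = c−8t. The capacities ensure that H′ has maximum degree at most c′ and that vertices of R have degree at most c′−1. The graph H′−E(K) is already colored with c′ colors.

*Step 4: color H′ with c′ colors.* Suppose this is impossible. Choose a minimal set J of edges of H′[K] such that H″ = (H′−E(K))+J is not c′-edge-colorable. Then J is nonempty and all its edges are critical in H″. We apply Lemmas 4 and 7 to H″ with c′ colors.

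The vertex w has no major neighbor. By Lemma 4(d), no edge of J meets w. Hence every vertex of R has degree at most c′−2 in H″.

Since |K∖R| ≤ 10t, each vertex of K has at most 11t neighbors outside R, and hence at most 11t major neighbors. Let y be an end of an edge of J. By Lemma 4(d), y has degree more than c′−11t in H″. So it has more than c′−22t neighbors in R.

Let x be one of these neighbors. Then xy ∈ J and x is minor. By Lemma 7, more than c′−88t vertices of R form an elementary set. Each misses at least two colors, so 2(c′−88t) < c′. This contradicts c′ ≥ 192t. Thus H is colorable.

*Several clusters.* We fill the clusters in order. Suppose G − ⋃_{j≥i}E(K_j) has a coloring that fits K_i, …, K_p. For every j > i and every color γ, add a largest possible matching of dummy γ-edges between the vertices of K_j that miss γ. Parallel edges are allowed. At least e(K_j) dummy edges are added inside K_j.

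Apply the single-cluster case to color this multigraph together with E(K_i). Then remove the dummy edges. They were properly colored, so the resulting coloring fits every K_j with j > i. ∎

## 5. Proof of Theorem 3

Suppose G has no overfull set but is not colorable. The hypotheses pass to subgraphs. So we may assume that every edge is critical and no vertex is isolated. By Lemma 4(d), all degrees exceed c−r.

Let W(v) be the set of minor vertices in N[v]. Every vertex has more than c−2r minor neighbors. For an edge xy with a minor end, Lemma 7 gives |W(x) ∪ W(y)| ≤ c+6r. Hence

|W(x)∖W(y)| ≤ 8r. (2)

Let G* be the spanning subgraph formed by the edges with a minor end. Let K be the vertex set of a component of G*, and choose a minor x ∈ K.

If v were at distance 3 from x in G*, then (2) would give |W(x)∖W(v)| ≤ 24r. The sets W(x) and W(v) would intersect, making the distance at most 2. So all of K lies within distance 2 of x.

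By (2), every vertex of K∖W(x) has at least c−18r neighbors in W(x). Also |W(x)| ≤ c, and each vertex of W(x) has at most 9r neighbors outside W(x). Therefore

|K∖W(x)| ≤ 9rc/(c−18r) ≤ 10r.

So every component of G* is a 10r-cluster. The graph G₀ of edges between different clusters has maximum degree at most r, since its edges join major vertices. By Lemma 8, it suffices to color G₀ so as to fit every cluster.

Every cluster satisfies D(K) ≥ c−10r. If |K| ≥ c, this follows by counting minor vertices. If |K| < c, its more than c−2r minor vertices have all their neighbors in K, so each has degree at most c−2.

If |K| is odd, then |∂K| ≥ c−D(K), because K is not overfull. For each such K, mark max{0, c−D(K)} ≤ 10r edges of ∂K.

Form a digraph on E(G₀). An edge points to every adjacent edge, and to every other edge marked for one of the two clusters it meets. Outdegrees are at most 22r, so the underlying graph is 44r-degenerate and has a proper vertex coloring with 44r+1 colors. This is a proper edge coloring of G₀.

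If |K| is odd, the color of each edge marked for K occurs exactly once on ∂K, and is therefore even. So at most D(K) colors are odd. If |K| is even, only colors used on G₀ can be odd, and 44r+1 ≤ D(K). The coloring fits every cluster, so G is colorable, a contradiction. ∎

## 6. The kernels

Put U = V(G)∖S. A *solution* is an edge set F such that G−F is colorable. If h = 0, then G is colorable by Vizing's theorem.

We use the following standard fact. From a Boolean circuit of size N, one can construct in polynomial time a cubic graph with O(N) vertices that is 3-edge-colorable exactly when the circuit is satisfiable. To do so, convert the circuit to 3-CNF with one variable per gate, and apply Holyer's reduction [12], which has linear size. To obtain a small ECS instance, it therefore suffices to build a small circuit.

### 6.1 Two reduction rules

**Rule 1.** If v has at least c neighbors in U, delete v and decrease k by d(v)−c. Reject if k becomes negative.

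A colorable subgraph has at most c edges at v. Conversely, take a colorable subgraph of G−v and add c edges from v to U one at a time. A first edge that destroyed colorability would be critical while v has no major neighbor, contradicting Lemma 4(d). So the rule is safe.

Rule 1 increases neither h nor ξ. Apply it exhaustively, updating S, U and h. Afterwards every vertex has fewer than c neighbors in U, and the maximum degree is less than c+h. By (1), the number M of edges meeting S satisfies

M ≤ min{2ξc, h(c+h)}. (3)

**Lemma 9.** Some minimum solution consists only of edges meeting S.

*Proof.* Suppose a minimum solution F contains an edge xy inside U. Then H = G−(F∖{xy}) has maximum degree at most c, and xy is critical in H. By Lemma 4(c,d), H−xw is colorable for some major vertex w of H. This vertex lies in S. Replace xy by xw in F, and repeat. ∎

For v ∈ U, put p(v) = |N(v) ∩ S| and W(v) = N[v] ∩ U. Note that ∑_{v∈U} p(v) ≤ M.

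**Rule 2.** Delete an edge xy inside U if d(y) ≤ c−p(x), or if |W(x) ∪ W(y)| > c+3(p(x)+p(y)).

This does not change S or M. To see that it is safe, take a minimum solution F of G−xy as in Lemma 9. If G−F were not colorable, xy would be critical in G−F. That graph contains all of G[U], and its major vertices lie in S. The first condition then contradicts Lemma 4(d), and the second contradicts Lemma 7.

Apply Rule 2 exhaustively and remove isolated vertices. Every remaining vertex of U has a neighbor in S, so

|V(G)| ≤ hc. (4)

Moreover, every edge xy inside U satisfies

|W(y)| > c−p(x)−p(y) and |W(x)∖W(y)| ≤ 4(p(x)+p(y)). (5)

### 6.2 Removing the edges inside clusters

**Lemma 10.** From the reduced instance one can construct in polynomial time an equivalent circuit of size O(M log² c).

*Proof.* Put ℓ = ⌊c/2200⌋ and U₀ = {v ∈ U : p(v) ≤ ℓ}. Since |U∖U₀| ≤ M/(ℓ+1), only O(M) edges are not inside U₀.

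Partition U₀ as follows. Choose a remaining vertex x with smallest p(x), make the remaining vertices of W(x) ∩ U₀ one part K, and remove them. Repeat until no vertex remains.

By (5), each y ∈ K has at most 8p(y) neighbors in later parts. So at most 8M edges join different parts. Also |K| ≤ c, and each y ∈ K is adjacent to all but at most 8ℓ of the other vertices of K. There are two cases for a part with at least two vertices.

- If |K| > c−3ℓ, then ℓ ≥ 1 and K is an 11ℓ-cluster.
- If |K| ≤ c−3ℓ, then (5) shows that every vertex of K has at least ℓ+1 neighbors outside K. Hence e(K) = O(|∂K|).

Let K₁, K₂, … be the parts of the first kind. We have shown that G₀ = G − ⋃E(K_i) has O(M) edges. By Lemmas 8 and 9, the instance is positive exactly when there are a set F ⊆ E(G₀) with |F| ≤ k and a coloring of G₀−F that fits every K_i. Here G−F automatically has maximum degree at most c, since the clusters lie in U.

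The circuit receives a label in {0,…,c} for each edge of G₀, with 0 meaning "deleted". For a list of labels, consider two numbers: the number of nonzero entries, and the number of nonzero values of odd multiplicity.

- The coloring is proper at v exactly when these numbers agree for the edges at v.
- Whether it fits K is determined by these numbers for ∂K, together with the constants c, |K| and e(K). The test takes O(log c) further gates. Clusters with ∂K = ∅ need no test, by Vizing's theorem.

Counting the ones among j bits takes O(j) gates. This handles the first number and the test |F| ≤ k.

For the second number, suppose first that the list has length j ≤ 2c. Sort it with a network of O(j log j) comparators [2], each of O(log c) gates. Scan it once, replacing pairs of equal adjacent entries by zeros. Then sort again. At most c nonzero entries survive, and we count them. A longer list is processed in batches of c entries, carrying the survivors forward. In both cases the cost is O(j log² c).

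The lists have total length O(M), which gives the bound. ∎

### 6.3 Many colors

For a set X of odd size, put q(X) = e(X) − c(|X|−1)/2. Call X a *block* if

- q(X) > 0 and c < |X| < c+h;
- G[X] has minimum degree at least c−h;
- fewer than h edges join X ∩ U to V(G)∖X.

**Lemma 11.** Let G be any graph with c ≥ 2000h > 0 and maximum degree at most c+h.

(a) A set that is overfull in a subgraph of maximum degree at most c is a block.

(b) The blocks are pairwise disjoint and can be found in polynomial time.

(c) F is a solution if and only if G−F has maximum degree at most c and |F ∩ E(X)| ≥ q(X) for every block X.

*Proof.* (a) Let X be overfull in such a subgraph G′, and let d′ denote degrees in G′[X]. Then ∑_{v∈X}(c−d′(v)) < c, and simplicity gives |X| > c. Every vertex of X ∩ U contributes at least 1 to the sum. Hence c−h < |X ∩ U| < c, and

∑_{v∈X∩U}(c−1−d′(v)) + ∑_{v∈X∩S}(c−d′(v)) < h.

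All terms are nonnegative, which gives the minimum degree condition. The first sum bounds the number of edges of G from X ∩ U to V(G)∖X.

(b) Let u lie in a block X. A vertex of X has at least c−3h common neighbors with u. A vertex outside X has at most 4h: at most h in X ∩ U, at most h in S, and at most 2h outside X. Thus

X = {v : |N(u) ∩ N(v)| > c/2}.

So a block is determined by any one of its vertices.

(c) Necessity is clear. Sufficiency follows from (a) and Theorem 3 with r = h. ∎

**Lemma 12.** If the reduced instance has c ≥ 2000h > 0, one can construct in polynomial time an equivalent circuit of size O(h²).

*Proof.* Every block meets S, by Vizing's theorem. So there are at most h blocks. Summing degrees in a block gives 2q(X) ≤ c+h²−|X ∩ U| ≤ h²+h.

For F₀ ⊆ E(S) and v ∈ S, put ρ(v) = max{0, d(v)−c−d_{F₀}(v)}. We claim that the smallest solution F with F ∩ E(S) = F₀ has size

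|F₀| + ∑_{v∈S} ρ(v) + ∑_{blocks X} max{0, q(X) − |F₀ ∩ E(X)| − ∑_{v∈X∩S} ρ(v)}. (6)

By Lemma 11(c), the requirements on F∖F₀ are that it contain ρ(v) edges at each v ∈ S, and q(X)−|F₀ ∩ E(X)| edges in each block X. Each of its edges has at most one end in S. An edge inside X can serve only X and a vertex of X ∩ S. This proves that (6) is a lower bound.

To attain it, delete ρ(v) ≤ h edges from each v ∈ S to U, staying inside the block of v if there is one. At least c−2h such edges are available. Then delete further edges of E(X)∖E(S) as needed. That set has at least (c−h)²/2 ≥ q(X) edges.

The circuit has one input for each edge of E(S), and tests whether (6) is at most k. Computing |F₀|, all d_{F₀}(v) and all |F₀ ∩ E(X)| takes O(h²) gates in total. The rest consists of O(h) additions, subtractions and comparisons of O(log h)-bit numbers. ∎

**Proof of Theorem 1.** Apply Rules 1 and 2. If h = 0, output a trivial instance.

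If c ≥ 2000h, Lemma 12 gives an instance with O(h²) vertices and edges. This satisfies both (a) and (b), since h² ≤ 2ξc.

If c < 2000h, then (4) gives (a), and Lemma 10 together with (3) gives (b). ∎

## 7. Proof of Theorem 2

We use the following form of cross-composition [3]. Suppose that t² instances of 3-SAT on the same n variables can be combined in polynomial time into one instance of a parameterized problem, with parameter t·n^{O(1)}, that is positive exactly when some input is satisfiable. Then the problem has no compression of size O(parameter^{2−ε}) unless NP ⊆ coNP/poly. Arranging the inputs in a table follows Dell and Marx [9].

We pass through an intermediate problem. Its input is a graph P and a CNF formula Ψ whose variables are edges of P. It asks whether some perfect matching of P, viewed as a truth assignment, satisfies Ψ. Let N be |V(P)| plus the number of literal occurrences in Ψ. The edges of P are not counted in N.

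**Step 1: composition with N = O(tn³).** Let Φ_{ab}, for 1 ≤ a,b ≤ t, be the input formulas. Let 𝒥 be the set of all O(n³) possible clauses. Represent each variable by one edge of its own 4-cycle in P.

For each j ∈ 𝒥 ∪ {0}, add a separate gadget. It has vertices f, g, u_a, u′_a, v_b, v′_b and edges fu_a, u_au′_a, gv_b, v_bv′_b, for all a and b.

- In gadget 0, add all edges u′_av′_b.
- In gadget j ∈ 𝒥, add the edge fg, and add u′_av′_b whenever clause j does not occur in Φ_{ab}.

A perfect matching of a gadget either uses fg, or *selects* one pair (a,b) by using fu_a, u′_av′_b and gv_b.

For each j ∈ 𝒥, let Ψ contain the following clauses, where superscripts indicate the gadget:

(fu_a)^j → (fu_a)^0 for all a,  (gv_b)^j → (gv_b)^0 for all b,  (fg)^j → j.

If gadget 0 selects (a,b), then the gadget of every clause of Φ_{ab} must use fg, so the variables satisfy Φ_{ab}. Conversely, if Φ_{ab} is satisfiable, let exactly these gadgets use fg, and let all others select (a,b). So the instance is positive exactly when some Φ_{ab} is satisfiable.

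**Step 2: reduction to ECS with ξ = O(N).** Replace each edge that occurs i ≥ 1 times in Ψ by a path of odd length O(i). In a perfect matching, the edges of this path alternately represent the old edge and its negation.

Choose a separate representing edge for each literal occurrence. We can do this so that the chosen edges form an induced matching and all their ends have degree 2. Each clause now asks the perfect matching to contain one of its chosen edges. We still have |V(P)| = O(N).

Put c = 4000|V(P)| and k = ⌊|V(P)|/2⌋. Build G from P as follows.

For a clause with ℓ edges, let Y be the set of their 2ℓ ends. Add a set T of c−1 new vertices, completely joined to Y. Let G[T] be the complement of a graph with one vertex of degree 2ℓ−2 and all others of degree 2ℓ−1. For example, take the (ℓ−1)st power of the cycle on 1, …, c−1, and add the chords {i, i+(c−2)/2} for 1 ≤ i ≤ (c−2)/2.

Call X = Y ∪ T a *clause set*. In G[X], exactly c−2 vertices have degree c−1 and the others have degree c. Since |X| is odd, q(X) = 1. The vertices of Y have degree c+1 in G.

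Finally, attach leaves to all other vertices of P until they too have degree c+1. Then h ≤ 2|V(P)|, so c ≥ 2000h and ξ ≤ 2h = O(N).

Every clause set is a block, by Lemma 11(a). Conversely, a block contains no leaf and has more than |V(P)| vertices, so it meets some set T. By Lemma 11(b), it is a clause set.

By Lemma 11(c), F is therefore a solution exactly when it covers V(P) and contains an edge inside every clause set. A set of at most k edges covers V(P) exactly when it is a perfect matching of P. Hence (G,c,k) is positive exactly when P has a perfect matching satisfying Ψ.

Together, the two steps give ξ = O(tn³), which proves the theorem. ∎
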